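\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare$\bigskip}

\begin{document}

\title{Complete intersections with more than circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dessai and Wiemeler proved that in each odd complex dimension only finitely many complete intersections admit a smooth effective action of a $2$-torus. We prove finiteness in every dimension $n\geq 3$ and for every compact connected Lie group of dimension greater than one. We also show that $S^3$ cannot act smoothly and non-trivially on a complete intersection whose canonical bundle is trivial or ample. Both results follow from lower bounds for the first Pontrjagin class. These come from Jacobi functions and from a cancellation among fixed points with large weights.\footnote{keywords: complete intersections, transformation groups, Calabi--Yau manifolds, equivariant index theory, Jacobi functions}
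\end{abstract}

\section{Introduction}

Let $X=X_n(d_1,\ldots,d_r)\subset\C P^{n+r}$ be a smooth complete intersection of complex dimension $n$ and degrees $d_i\geq 2$. Its diffeomorphism type depends only on $n$ and the degrees. Projective spaces and quadrics are homogeneous, whereas most other complete intersections have very few holomorphic automorphisms. We study how much symmetry $X$ can have as a smooth manifold. All actions in this paper are smooth, and they need not preserve any further structure. For the circle the following question was raised by Dessai and Wiemeler \cite{DW}.

\begin{question}
Let $G$ be a non-trivial compact connected Lie group. Which complete intersections admit an effective action of $G$? Is their number finite in each dimension?
\end{question}

Dessai and Wiemeler classified the complete intersections with circle symmetry for $n\leq 3$. For $n=3$ these are $\C P^3$ and the quadric. They also proved finiteness for $G=T^2$ and $n$ odd. If $n$ is even and $X$ is spin, finiteness follows from the vanishing theorem of Atiyah and Hirzebruch \cite{AH} and the computation of the $\hat A$-genus \cite{Br}. For symplectic actions see Lindsay \cite{L1,L2}.

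These results say nothing about smooth actions on, for instance, hypersurfaces of odd degree and even dimension $n\geq 4$. The difficulty is the middle cohomology. For $n$ odd a torus has at most $n+1$ fixed components. For $n$ even no bound in terms of $n$ is available. Our first result gives finiteness for all groups except the circle.

\begin{theorem}\label{main}
For each $n\geq 3$ only finitely many complete intersections of complex dimension $n$ admit an effective action of a compact connected Lie group of dimension greater than one.
\end{theorem}

A related problem of Yau asks whether a compact group of positive dimension can act on a Calabi--Yau manifold with finite fundamental group, or on a manifold with ample canonical bundle (cf.\ \cite[\S1.1]{HLLS}). Han, Li, Liu and Shen \cite{HLLS} recently found circle actions on threefolds of both kinds, with $b_2=2$. They excluded effective $SU(2)$-actions on Calabi--Yau manifolds of dimension at most five, on those with holonomy $SU(n)$ and $n\not\equiv 3\bmod 4$, and on many threefolds with ample canonical bundle. For complete intersections we settle the smooth non-abelian case in all dimensions.

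\begin{theorem}\label{nonfano}
Let $X$ be a complete intersection of dimension $n\geq 3$ with trivial or ample canonical bundle. Then every compact connected Lie group acting effectively on $X$ is a torus. If $n$ is odd, this torus has dimension at most one.
\end{theorem}

We follow the approach of Dessai \cite{D3} to homotopy complex projective spaces. He combines a quadratic relation for the weights at the fixed points with a twisted $Spin^c$-Dirac operator to which only one fixed component contributes. That contribution is a holomorphic Jacobi function. Its index is therefore non-negative, and this bounds $p_1$ from below.

We need two additions. For non-abelian groups we show that the primitive cohomology can take the place of the $Pin(2)$-fixed point assumed in \cite{D3}, and we isolate a family of components instead of a single one. For tori we show that, if $p_1$ is very negative, the fixed components fall into families whose contributions to the degree cancel. This second argument needs no bound on the number of components. It is the main new step.

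A Calabi--Yau complete intersection of even dimension is spin and has $\hat A$-genus $2$. So Theorem \ref{nonfano} and \cite{AH} give

\begin{corollary}
A compact Lie group acting effectively on a Calabi--Yau complete intersection of dimension $n\geq 3$ has dimension at most one.\proofend
\end{corollary}

We do not settle the case $G=S^1$, and our bound for $G=T^2$ and $n$ even is not explicit.

The paper is organized as follows. Section \ref{weights} contains the quadratic relation. In Section \ref{jacobi} we construct the Jacobi function, and in Section \ref{lefschetz} we apply it to manifolds with the cohomology of a complete intersection. Section \ref{torus} treats torus actions. The two theorems are deduced in Section \ref{proofs}.

\section{Levels, weights and the first Pontrjagin class}\label{weights}

In this section we collect the local information at the fixed points. Cohomology has rational coefficients unless stated otherwise.

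Let $M$ be a closed connected oriented manifold of dimension $2n\geq 6$, and let $x$ be the first Chern class of a complex line bundle $L$ over $M$. We call $M$ {\bf admissible} if
$$b_1(M)=0,\qquad b_2(M)=1,\qquad \int_Mx^n\neq 0,\qquad p_1(M)=\rho\cdot x^2$$
for some $\rho\in\Q$.

Let a torus $T$ with Lie algebra $\mathfrak t$ act on an admissible manifold $M$. We regard characters of $T$ as linear forms on $\mathfrak t$ and as elements of $H^2(BT)$. Since $b_1(M)=0$, the action lifts to $L$ \cite{HY}. Hence $x$ extends to $H^2_T(M)$, uniquely up to $H^2(BT)$. A chosen extension is again denoted by $x$. On a component $F$ of $M^T$ it restricts to $x_F+a_F$, with $x_F\in H^2(F)$ and $a_F\in H^2(BT)$. We call $a_F$ the {\bf level} of $F$.

Let $\pm(y_j+m_j)$, $j=1,\ldots,n$, be the equivariant roots of $TM|_F$. The {\bf weights} $m_j$ are characters, and the roots of $TF$ are those with $m_j=0$. We choose the signs so that the normal bundle $N_F$ is a complex bundle with roots $y_j+m_j$, $m_j\neq 0$, and orient $F$ accordingly. The localization formula \cite{AB} reads
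\begin{equation}\label{loc}
\int_M\omega=\sum_F\int_F\frac{\omega|_F}{e(N_F)},\qquad e(N_F)=\prod_{m_j\neq0}(y_j+m_j).
\end{equation}
Its terms do not depend on the choice of signs. Taking $\omega=x^n$ shows that $M^T$ is not empty.

\begin{proposition}\label{quadratic}
If $\rho\neq0$, the extension $x$ can be chosen so that the equivariant first Pontrjagin class is $\rho x^2+\beta$ with $\beta\in H^4(BT)$.
\end{proposition}

\noindent{\bf Proof:} By the Serre spectral sequence, the kernel of $H^4_T(M)\to H^4(M)$ is spanned by $x\cdot H^2(BT)$ and $H^4(BT)$. So the equivariant class has the form $\rho x^2+\alpha x+\beta'$. Now complete the square.\proofend

For such an extension we have $\sum_j(y_j+m_j)^2=\rho(x_F+a_F)^2+\beta$ on every component $F$. In particular,
\begin{equation}\tag{$\ast$}
\sum_{j=1}^nm_j^2=\beta+\rho\cdot a_F^2 .
\end{equation}
This is the analogue of the relation used in \cite{D3,DW}. We also need the usual congruences.

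\begin{lemma}\label{congruence}
Let $\chi\neq0$ be a character, and suppose that the components $F,F'$ of $M^T$ lie in the same component $Z$ of $M^{\ker\chi}$. Then $a_F-a_{F'}\in\Z\chi$. After reordering and changing signs, the weights satisfy $m'_j-m_j\in\Z\chi$ for all $j$.
\end{lemma}

\noindent{\bf Proof:} The representations of $\ker\chi$ on the fibres of $L$ and $TM$ are constant along $Z$. The characters which are trivial on $\ker\chi$ are the multiples of $\chi$.\proofend

\section{Dirac operators and Jacobi functions}\label{jacobi}

In this section $T=S^1$. We write $H^*(BT)=\Q[t]$ and treat weights and levels as numbers. The following is a version of \cite[Prop.~4.1]{D3} in which the isolated part of the fixed point set may be disconnected and may have arbitrary cohomology.

\begin{proposition}\label{circle}
Let $S^1$ act non-trivially on an admissible $Spin^c$-manifold $M$. Suppose that an extension $x$ has the following properties.
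\begin{enumerate}
\item The equivariant first Pontrjagin class is $\rho x^2+\beta t^2$ with $\beta\in\Q$.
\item There is a homogeneous polynomial $\varphi$ of degree $n+1$ in $x$ and $t$, monic in $x$ and divisible by $x$, which vanishes in $H^*_{S^1}(M)$.
\end{enumerate}
Then $\rho>-n$.
\end{proposition}

\noindent{\bf Proof:} We pass to a finite cover of the circle. We may then assume that the action lifts to the $Spin^c$-structure, that $x$ is the equivariant Chern class of $L$, and that all weights and levels are even integers.

For a level $a$ let $n_a$ be the least integer such that $x_F^{n_a}=0$ for all $F$ of level $a$. Then $\mu=\prod_a(x-at)^{n_a}$ is the minimal polynomial of $x$ in $H^*(M^{S^1})\otimes\Q(t)$, so it divides $\varphi$. If $\mu$ had degree $k\leq n$, formula (\ref{loc}) would give $0=\int_Mx^{n-k}\mu=\int_Mx^n$. Hence $\mu=\varphi$. Thus $0$ is a level, and
$$\varphi=x\cdot\prod_{j=1}^n(x-a_jt),$$
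where each $a_j$ is a level. We will show that
\begin{equation}\label{index}
I:=\frac12\Big(\sum_{j=1}^na_j^2-\beta\Big)\geq0 .
\end{equation}

Let $\lambda$ be the standard character and put $V=\bigoplus_{j=1}^nL\otimes\lambda^{-a_j}$. As in \cite{D2,D3} we twist the $Spin^c$-Dirac operator with
$$\bigotimes_{k\geq1}S_{q^k}(\widetilde{TM}\otimes_\R\C)\otimes\Lambda_{-1}(V^*)\otimes\bigotimes_{k\geq1}\Lambda_{-q^k}(\widetilde V\otimes_\R\C),$$
where a tilde denotes the reduced bundle. The equivariant index is a power series in $q$ whose coefficients are Laurent polynomials in $\lambda$. Since $V$ has rank $n$, the value of the constant coefficient at $\lambda=1$ is $\int_Mx^n$. So the index is not zero.

For $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and $\lambda=e^{2\pi iz}$, let
$$\theta(\tau,z)=\frac{\lambda^{1/2}-\lambda^{-1/2}}{2\pi i}\prod_{k\geq1}\frac{(1-q^k\lambda)(1-q^k\lambda^{-1})}{(1-q^k)^2}=z+O(z^3).$$
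This function vanishes exactly for $z\in\Z\tau+\Z$. It satisfies (cf.\ \cite{EZ})
\begin{align*}
\theta(\tau,z+k\tau+l)&=(-1)^{k+l}e^{-\pi i(k^2\tau+2kz)}\,\theta(\tau,z),\\
\theta(g\tau,z/w)&=w^{-1}e^{\pi ikz^2/w}\,\theta(\tau,z).
\end{align*}
In the first line $k,l\in\Z$. In the second line $g\in SL_2(\Z)$ has lower row $(k,l)$, and $w=k\tau+l$.

The equivariant class of the $Spin^c$-structure, minus $c_1(V)$, equals $\kappa x+\kappa't$ for some $\kappa,\kappa'\in\Q$. By the Lefschetz formula \cite{ASe,ASi} (see \cite[\S3]{D3}), the index is the sum over all $F$ of
$$\int_Fe^{\pi i(\kappa(x_F+a_Fz)+\kappa'z)}\prod_{j=1}^n\theta(\tau,x_F+(a_F-a_j)z)\cdot\Theta_F,$$
where
$$\Theta_F=\prod_{m_j=0}\frac{y_j}{\theta(\tau,y_j)}\prod_{m_j\neq0}\frac1{\theta(\tau,y_j+m_jz)}.$$
If $a_F=a\neq0$, the integrand is divisible by $x_F^{n_a}$ and vanishes. If $a_F=0$, it is divisible by $x_F^{n_0-1}$, and $x_F^{n_0}=0$. We may then put $x_F=0$ in all remaining factors. So the index equals $e^{\pi i\kappa'z}J(\tau,z)$ with
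$$J(\tau,z)=\prod_{a_j\neq0}\theta(\tau,-a_jz)\cdot\sum_{a_F=0}\int_Fx_F^{n_0-1}\,\Theta_F .$$

On a component of level $0$, assumption 1 gives
$$\sum_j(y_j+m_jz)^2=\rho x_F^2+\beta z^2 .$$
In particular $\sum m_jy_j=0$ and $\sum m_j^2=\beta$. The first transformation law now yields
\begin{equation}\label{elliptic}
J(\tau,z+k\tau+l)=e^{-2\pi iI(k^2\tau+2kz)}J(\tau,z).
\end{equation}
To compute $J(g\tau,z/w)$, divide $x_F$ and all $y_j$ by $w$ and multiply the integral by $w^f$, where $2f=\dim F$. The second law then produces the power of $w$ with exponent
$$f-(n_0-1)-(n-n_0+1)+(n-f)=0,$$
and the factor $\exp(\pi ik(2Iz^2-\rho x_F^2)/w)$. The term $\rho x_F^2$ is annihilated by $x_F^{n_0-1}$. Hence
\begin{equation}\label{modular}
J(g\tau,z/w)=e^{2\pi iIkz^2/w}J(\tau,z).
\end{equation}
Thus $J$ is a meromorphic Jacobi function of index $I$.

We show that $J$ has no poles, by the argument of Liu \cite{Li}. Let $m$ be the largest absolute value of a weight. On the domain $|q|<|\lambda|^m<|q|^{-1}$ the function $J$ is meromorphic in $(q,\lambda)$. There is a polynomial $D(\lambda)$, with zeros only at roots of unity, such that $DJ$ is holomorphic there. The coefficients of the index are Laurent polynomials. So every Taylor coefficient of $DJ$ in $q$ vanishes at the zeros of $D$ to at least the same order as $D$. It follows that $J$ is regular for $z\in\R$.

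All other possible poles lie in $\Q\tau+\Q$. A non-zero point of this set is a rational multiple of $k\tau+l$ with $k,l$ coprime, and (\ref{modular}) moves it to the real line. So $J$ is holomorphic.

Choose $\tau$ such that $J(\tau,\cdot)\not\equiv0$. By (\ref{elliptic}) and the argument principle, this function has $2I$ zeros modulo $\Z\tau+\Z$. This proves (\ref{index}).

Finally, let $A$ be a level of largest absolute value. Since the action is non-trivial, the left side of $(\ast)$ is positive. Hence
$$0<\beta+\rho A^2\leq\sum_{j=1}^na_j^2+\rho A^2\leq(n+\rho)A^2,$$
and $\rho>-n$.\proofend

\section{A lower bound for manifolds of Lefschetz type}\label{lefschetz}

In this section we verify the hypotheses of Proposition \ref{circle} in two situations. We say that an admissible manifold $M$ is of {\bf Lefschetz type} if every class of degree different from $n$ is a polynomial in $x$. Its primitive cohomology is
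$$P=\{\alpha\in H^n(M)\mid x\alpha=0\}.$$
The cohomology of $M$ is the direct sum of $P$ and the span of $1,x,\ldots,x^n$. These two summands are orthogonal, so the intersection form is non-degenerate on $P$. Recall that $Pin(2)$ is the normalizer of $S^1$ in $S^3$.

\begin{theorem}\label{pin}
Let $M$ be a $Spin^c$-manifold of Lefschetz type with $\dim P\geq2$. Suppose that $Pin(2)$ acts on $M$, that the induced action on cohomology is trivial, and that $S^1$ acts non-trivially. Then $\rho>-n$.
\end{theorem}

\noindent{\bf Proof:} Put $G=Pin(2)$. We have $H^*(BG)=\Q[u]$, where $u$ restricts to $t^2$.

We first show that the Serre spectral sequence of the Borel construction degenerates. The class $x$ survives for degree reasons. Let $d$ be the first non-zero differential, and let $\alpha\in P$. Then $d\alpha=c\,u^kx^i$ with $c\in\Q$ and $i<n$. Since $x^{n-i}\alpha=0$, we get $c\,u^kx^n=0$ and hence $c=0$. So there is no such differential.

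Thus $H^*_G(M)$ is a free $\Q[u]$-module. A basis consists of $1,x,\ldots,x^n$ and extensions $\alpha_1,\ldots,\alpha_b$ of a basis of $P$. The equivariant first Pontrjagin class is $\rho x^2+\beta u$ for some $\beta\in\Q$. This gives assumption 1 of Proposition \ref{circle}.

The class $x\alpha_i$ restricts to zero on $M$. It is therefore $u$ times a class of degree $n-2$, and that class is a polynomial in $x$ and $u$. After subtracting from $\alpha_i$ a multiple of $u$, we may assume
$$x\alpha_i=c_iu^k,\qquad c_i\in\Q .$$
Here $4k=n+2$, and the right side is zero if $n\not\equiv2\bmod4$.

Suppose some $c_i$ is non-zero. Then $x$ is not a zero divisor, because $u$ is not. But $b\geq2$, so $x$ annihilates a non-trivial linear combination of the $\alpha_i$. This contradiction shows that $x\alpha_i=0$ for all $i$.

Now express $x^{n+1}$ in the basis. We obtain a relation $\varphi(x,u)=u^l\alpha$. Here $\varphi$ is homogeneous and monic of degree $n+1$ in $x$, and $\alpha$ is a rational linear combination of the $\alpha_i$, possibly zero. Multiplication by $\alpha_i$ gives
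$$\varphi(0,u)\,\alpha_i=u^l\alpha\,\alpha_i .$$
The integral of the left side over $M$ vanishes, since $\alpha_i$ has degree less than $2n$. So $\int_M\alpha\alpha_i=0$ for all $i$, and $\alpha=0$. It follows that $\varphi(x,u)=0$ in $H^*_G(M)$, and that the polynomial $\varphi(0,u)$ is zero. Restricting to $S^1$ we obtain assumption 2.\proofend

The next result is an explicit form of the theorem of Dessai and Wiemeler on odd dimensions.

\begin{proposition}\label{odd}
Let $M$ be a $Spin^c$-manifold of Lefschetz type with $n$ odd. If $T^2$ acts effectively on $M$, then $\rho>-n$.
\end{proposition}

\noindent{\bf Proof:} We may assume $\rho\neq0$. Choose $x$ as in Proposition \ref{quadratic}, and let $F$ be a fixed component. The rational linear form $a_F$ vanishes on the Lie algebra of some circle $S\subset T^2$. Assumption 1 of Proposition \ref{circle} holds for $S$.

Since $n$ is odd, the even part of $H^*_S(M)$ is spanned over $\Q[t]$ by $1,x,\ldots,x^n$. So $x$ satisfies a monic homogeneous relation $\varphi$ of degree $n+1$. Restriction to a point of $F$ shows that $\varphi$ is divisible by $x$. Thus assumption 2 holds as well.\proofend

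\section{A lower bound for torus actions}\label{torus}

In this section we prove a bound which holds for all admissible manifolds. Nothing is assumed about the higher cohomology or the number of fixed components.

\begin{theorem}\label{twotorus}
For each $n$ there is a constant $C(n)$ such that $\rho\geq-C(n)$ for every admissible manifold of dimension $2n$ with an effective action of $T=T^2$.
\end{theorem}

We may assume that $R=-\rho$ is positive, and we choose $x$ as in Proposition \ref{quadratic}. Equation $(\ast)$ becomes
$$\beta=\sum_jm_j^2+R\,a_F^2,$$
an identity of quadratic forms on $\mathfrak t$. The weights at $F$ span $\mathfrak t^*$ because the action is effective. So $\beta$ is positive definite, and we give $\mathfrak t^*$ the dual norm. Then $m_j^2\leq\beta$ and $Ra_F^2\leq\beta$. Taking traces with respect to $\beta$ gives $\sum_j|m_j|^2+R|a_F|^2=2$. Hence at every fixed component
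\begin{equation}\label{sizes}
|m_j|\leq1,\qquad|a_F|\leq R^{-1/2},\qquad\sum_j|m_j|^2\geq1 .
\end{equation}
So for large $R$ every component has a weight which is much longer than any difference of levels.

Let $\eps>0$. We call two fixed components {\bf $\eps$-adjacent} if they lie in the same component of $M^{\ker\chi}$ for some character $\chi$ with $|\chi|\geq\eps$. The classes of the equivalence relation generated in this way are the {\bf $\eps$-classes}. A set $\mathcal S$ of fixed components is {\bf null} if
$$\sum_{F\in\mathcal S}\int_F\frac{(x_F+a_F)^n}{e(N_F)}=0 .$$

\begin{proposition}\label{null}
There is a constant $C(n)$ with the following property. If $R>C(n)$, then every fixed component belongs to a null $\eps$-class for some $\eps>0$.
\end{proposition}

The number $\eps$ may depend on the component. The idea is to keep only those linear relations among the weights which have small coefficients. The weights throughout an $\eps$-class then lift to characters of an auxiliary torus. On its Lie algebra there is a direction along which the total contribution has no poles and tends to zero. The poles are removed by integrating over isotropy submanifolds, as in the work of Bott and Taubes \cite{BT}.

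\bigskip
\noindent{\bf Proof:} Suppose the statement is false. Then there are manifolds $M_\nu$ with $R_\nu\to\infty$, and fixed components $F_\nu$, such that no $\eps$-class containing $F_\nu$ is null.

\medskip
{\em Step 1: A limit lattice.} For each $\nu$ identify $\mathfrak t^*$ isometrically with $\R^2$. Let $\pi_\nu:\Z^n\to\R^2$ send the $j$-th basis vector to the $j$-th weight at $F_\nu$. By (\ref{sizes}) and a diagonal argument we may pass to a subsequence with two properties:
\begin{itemize}
\item $\pi_\nu$ converges to a homomorphism $\pi$;
\item for each $v\in\Z^n$, either $\pi_\nu(v)=0$ for all large $\nu$, or $\pi_\nu(v)\neq0$ for all large $\nu$.
\end{itemize}
The vectors of the first kind form a saturated subgroup $K$, and $\Gamma=\Z^n/K$ is a lattice. Since $K$ is finitely generated, $\pi$ and almost all $\pi_\nu$ factor through $\Gamma$.

Let $Q\in\operatorname{Sym}^2\Gamma$ be the sum of the squares of the images of the basis vectors. It is a positive definite form on $\operatorname{Hom}(\Gamma,\R)$. So the set
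$$\Omega=\{\gamma\in\Gamma\mid\gamma^2\leq Q\}$$
is finite. If a non-zero integral multiple of $\gamma\in\Gamma$ lies in $\Omega$, then so does $\gamma$.

A {\em frame} is an $n$-tuple $(\gamma_j)$ in $\Gamma$ with $\sum\gamma_j^2=Q$. Its entries lie in $\Omega$. We call $\gamma\in\Omega$ {\em long} if $\pi(\gamma)\neq0$, and {\em short} otherwise. The number $\sum|\pi(\gamma_j)|^2$ is the same for all frames, and it is at least $1$ by (\ref{sizes}). So every frame has a long entry.

Choose $\eps>0$ with $|\pi(\gamma)|>\eps$ for all long $\gamma$, and an integer $N\geq2/\eps$. From now on we fix $\nu$ so large that the following hold.
\begin{enumerate}
\item[(a)] If $v=\sum k_i\gamma_i$ with $\gamma_i\in\Omega$, $k_i\in\Z$ and $\sum|k_i|\leq4nN^2$, then $\pi_\nu(v)=0$ implies $v=0$.
\item[(b)] $|\pi_\nu(\gamma)|\geq\eps$ for all long $\gamma$.
\item[(c)] $2R_\nu^{-1/2}<\eps$.
\end{enumerate}
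Condition (a) concerns only finitely many $v$, so it can be achieved. It implies that $\pi_\nu$ is injective on $\Omega$. Write $M=M_\nu$, and let $\mathcal S$ be the $\eps$-class of $F_\nu$. We will show that $\mathcal S$ is null.

\medskip
{\em Step 2: All components in $\mathcal S$ have the same level, and their weights are images of frames under $\pi_\nu$.} The second assertion holds for $F_\nu$. Suppose that $F$ has weights $m_j=\pi_\nu(\gamma_j)$ for a frame $(\gamma_j)$. Let $F'\neq F$ lie in the same component $Z$ of $M^{\ker\chi}$, where $|\chi|\geq\eps$. By Lemma \ref{congruence} we have $a_F-a_{F'}\in\Z\chi$. So $a_F=a_{F'}$ by (\ref{sizes}) and (c).

Since $Z\neq F$, the set $E$ of indices $j$ for which $m_j$ is a non-zero multiple of $\chi$ is not empty. Write $m_j=l_j\chi$ for $j\in E$. Then $|l_j|\leq N$, and (a) gives $l_i\gamma_j=l_j\gamma_i$ for $i,j\in E$. Let $g=\sum c_jl_j$ be the greatest common divisor of the $l_j$, with $c_j\in\Z$, and put $\gamma=\sum c_j\gamma_j$. Then $\gamma_j=(l_j/g)\gamma$ for $j\in E$. Hence $\gamma\in\Omega$ and $\pi_\nu(\gamma)=g\chi$.

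The component of $M^{\ker g\chi}$ through $F$ is contained in $Z$ and has the same dimension, so it equals $Z$. We may therefore replace $\chi$ by $g\chi$ and assume $\chi=\pi_\nu(\gamma)$.

By Lemma \ref{congruence} the weights at $F'$ can be written as $m'_j=m_j+k_j\chi$, and $|k_j|\leq N$ by (\ref{sizes}). Put $\gamma'_j=\gamma_j+k_j\gamma$. Then
$$\sum_j{\gamma'_j}^2-Q=\gamma\cdot\delta,\qquad\delta=\sum_jk_j(2\gamma_j+k_j\gamma).$$
The levels of $F$ and $F'$ agree, so $(\ast)$ gives $\sum{m'_j}^2=\sum m_j^2$. This means $\chi\cdot\pi_\nu(\delta)=0$ in $\operatorname{Sym}^2\mathfrak t^*$. Hence $\pi_\nu(\delta)=0$, and $\delta=0$ by (a).So $(\gamma'_j)$ is a frame which maps to the weights at $F'$. The claim follows by induction. We write $a$ for the common level.

\medskip
{\em Step 3: Lifting the local terms.} Let $F\in\mathcal S$, with frame $(\gamma_j)$, and let $0\leq i\leq n$. Define
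$$\Lambda_F=\int_Fx_F^i\prod_{\gamma_j\neq0}(y_j+\gamma_j)^{-1},\qquad\Lambda=\sum_{F\in\mathcal S}\Lambda_F .$$
These are rational functions on $\operatorname{Hom}(\Gamma,\R)$, and they do not depend on the choice of signs. Their denominators are products of non-zero elements of $\Omega$, so $\pi_\nu$ can be applied to them. It sends $\Lambda_F$ to $\int_Fx_F^i/e(N_F)$. We have $(x_F+a)^n=\sum_i\binom nia^{n-i}x_F^i$, with $a$ independent of $F$. It therefore suffices to prove $\Lambda=0$ for every $i$.

\medskip
{\em Step 4: If $\gamma\in\Omega$ is long, then $\Lambda$ has no pole along $\gamma=0$.} We may assume that $\gamma$ is primitive, and we write $\Gamma=\Z\gamma\oplus\Gamma'$. Put $\chi=\pi_\nu(\gamma)$ and $H=\ker\chi$. By (b), a component $Z$ of $M^H$ which contains one member of $\mathcal S$ has all its $T$-fixed components in $\mathcal S$. So it is enough to consider $\sum_{F\subset Z}\Lambda_F$ for one such $Z$.

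Let $w$ be a character of $H$ occurring in the complexified normal bundle of $Z$. It is non-trivial. It is the restriction of $\pi_\nu(\gamma')$, where $\gamma'\in\Omega$ is, up to sign, a frame entry at some $F\subset Z$.

We claim that $w$ is not real. Otherwise $2\pi_\nu(\gamma')=k\chi$ with $|k|\leq N$, and (a) gives $2\gamma'=k\gamma$. Since $\gamma$ is primitive, $\gamma'\in\Z\gamma$ and $w$ would be trivial.

So the normal bundle of $Z$ is a sum of complex bundles $N_w$, with one $w$ from each pair of conjugate characters, and $H$ acts on $N_w$ by $w$. In particular $Z$ is oriented. Let $\gamma_w$ be the $\Gamma'$-component of $\gamma'$. It is non-zero, and $\pi_\nu(\gamma_w)$ restricts to $w$.

The subgroup $H$ acts trivially on the tensor product of $N_w$ with the character $-\pi_\nu(\gamma_w)$. So this product is equivariant for the circle $T/H$. Let $\tilde y_{w,j}$ be its equivariant Chern roots. We denote by $\gamma$ the generator of $H^2(B(T/H))$ given by $\chi$.

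Any weight of $N_w$ at a component $F\subset Z$ differs from $\pi_\nu(\gamma')$ by $k\chi$ with $|k|\leq N$. By (a) its lift to $\Omega$ is $\gamma'+k\gamma$. In the same way, a weight $k\chi$ of $TZ$ lifts to $k\gamma$. Consequently the classes $\tilde y_{w,j}+\gamma_w$, together with the roots of the normal bundle of $F$ in $Z$, restrict on $F$ to the factors $y_j+\gamma_j$ of Step 3.

Since the level is constant on $Z$, the class $\tilde x=x-a$ also comes from $H^2_{T/H}(Z)$. It restricts to $x_F$ on each $F$.

Let $\mathbb K$ be the field of fractions of $\operatorname{Sym}(\Gamma'\otimes\Q)$. Expanding geometric series, we form
$$\omega=\tilde x^i\prod_{w,j}(\gamma_w+\tilde y_{w,j})^{-1}\in\prod_{k\geq0}H^k_{T/H}(Z;\mathbb K).$$
Apply the localization formula for $T/H$ to each homogeneous part of $\omega$. It shows that $\int_Z\omega$ is the Laurent expansion in $\gamma$ of $\sum_{F\subset Z}\Lambda_F$. But $\int_Z\omega$ lies in $\mathbb K[[\gamma]]$. This proves the claim.

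\medskip
{\em Step 5: Conclusion.} By Step 4, $\Lambda$ is a polynomial divided by a product of non-zero short elements. Compose $\pi$ with a generic linear form on $\R^2$. This gives $\eta\in\operatorname{Hom}(\Gamma,\R)$ which vanishes on all short elements and on no long element.

Let $z\in\operatorname{Hom}(\Gamma,\R)$ be a point at which no non-zero element of $\Omega$ vanishes. Then $s\mapsto\Lambda(z+s\eta)$ is a polynomial in $s$.

On the other hand, each $\Lambda_F$ is a linear combination of products of negative powers of the non-zero entries of its frame. Every such entry occurs in every product, and at least one entry is long. Hence $\Lambda(z+s\eta)\to0$ as $s\to\infty$. So the polynomial is zero, and $\Lambda(z)=0$.

Thus $\Lambda=0$ and $\mathcal S$ is null. This contradicts the choice of $F_\nu$.\proofend

\noindent{\bf Proof of Theorem \ref{twotorus}:} Suppose $R>C(n)$. If $\eps'\leq\eps$, every $\eps$-class is contained in an $\eps'$-class. So any two null classes, for any values of $\eps$, are nested or disjoint. By Proposition \ref{null} the maximal null classes partition the set of fixed components. Formula (\ref{loc}) now gives $\int_Mx^n=0$, a contradiction.\proofend

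\section{Symmetry of complete intersections}\label{proofs}

In this section we prove Theorems \ref{main} and \ref{nonfano}. Let $X=X_n(d_1,\ldots,d_r)$ with $n\geq3$, and let $x$ be the hyperplane class. Then $\int_Xx^n=\prod d_i$, and
$$c_1(X)=\Big(n+1-\sum_i(d_i-1)\Big)x,\qquad p_1(X)=\Big(n+1-\sum_i(d_i^2-1)\Big)x^2 .$$
By the Lefschetz hyperplane theorem and Poincar\'e duality, $X$ is of Lefschetz type. Being complex, it is a $Spin^c$-manifold.

\bigskip
\noindent{\bf Proof of Theorem \ref{nonfano}:} The canonical bundle is $\mathcal O(k)$ with $k\geq0$. So $\sum(d_i-1)\geq n+1$. Since $d_i^2-1\geq3(d_i-1)$, we get
$$\rho\leq-2(n+1).$$
The canonical bundle has a non-zero section. The spaces $H^{n,0}$ and $H^{0,n}$ are annihilated by $x$, so $\dim P\geq2$.

Suppose a non-abelian compact connected Lie group acts effectively on $X$. Then $S^3$ acts with finite kernel. As $S^3$ is connected, its subgroup $Pin(2)$ acts trivially on cohomology. Theorem \ref{pin} gives $\rho>-n$, a contradiction. If $n$ is odd, Proposition \ref{odd} excludes $T^2$ in the same way.\proofend

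\noindent{\bf Proof of Theorem \ref{main}:} A compact connected Lie group of dimension greater than one is non-abelian or contains $T^2$. In the first case $X$ is Fano by Theorem \ref{nonfano}, that is, $\sum(d_i-1)\leq n$. In the second case Theorem \ref{twotorus} gives $\sum(d_i^2-1)\leq C(n)+n+1$. Since all $d_i\geq2$, each inequality has only finitely many solutions $(d_1,\ldots,d_r)$.\proofend

\begin{remarks}\rm
\begin{enumerate}
\item The arguments also apply to many Fano manifolds. If $\dim P\geq2$ and $S^3$ acts non-trivially on $X$, then $\sum(d_i^2-1)\leq2n$. The same inequality holds if $n$ is odd and $T^2$ acts effectively.
\item Let $Y$ be a smooth projective variety of dimension at least four with $b_1=0$ and $b_2=b_4=1$. A smooth hypersurface in $Y$ of class $dx$, with $x$ ample, is admissible with $\rho=\rho(Y)-d^2$. By Theorem \ref{twotorus} it has no effective $T^2$-action if $d$ is large.
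\item In Section \ref{torus} the rank of the torus enters only through the last inequality in (\ref{sizes}). For a circle the number $Ra_F^2$ can be close to $\beta$ at every fixed component, and then no weight need be long. This is why the proof does not cover circle actions.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{HLLS}

\bibitem[AB]{AB} M.F. Atiyah and R. Bott: The moment map and equivariant cohomology, {\em Topology} {\bf 23} (1984), 1--28.

\bibitem[AH]{AH} M.F. Atiyah and F. Hirzebruch: Spin-manifolds and group actions, in: {\em Essays on Topology and Related Topics}, Springer (1970), 18--28.

\bibitem[ASe]{ASe} M.F. Atiyah and G.B. Segal: The index of elliptic operators II, {\em Ann. of Math.} {\bf 87} (1968), 531--545.

\bibitem[ASi]{ASi} M.F. Atiyah and I.M. Singer: The index of elliptic operators III, {\em Ann. of Math.} {\bf 87} (1968), 546--604.

\bibitem[BT]{BT} R. Bott and C. Taubes: On the rigidity theorems of Witten, {\em J. Amer. Math. Soc.} {\bf 2} (1989), 137--186.

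\bibitem[Br]{Br} R. Brooks: The $\hat A$-genus of complex hypersurfaces and complete intersections, {\em Proc. Amer. Math. Soc.} {\bf 87} (1983), 528--532.

\bibitem[D1]{D2} A. Dessai: Rigidity theorems for $Spin^c$-manifolds, {\em Topology} {\bf 39} (2000), 239--258.

\bibitem[D2]{D3} A. Dessai: Homotopy complex projective spaces with $Pin(2)$-action, {\em Topology Appl.} {\bf 122} (2002), 487--499.

\bibitem[DW]{DW} A. Dessai and M. Wiemeler: Complete intersections with $S^1$-action, {\em Transform. Groups} {\bf 22} (2017), 295--320; arXiv:1108.5327.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier: {\em The Theory of Jacobi Forms}, Birkh\"auser (1985).

\bibitem[HLLS]{HLLS} F. Han, P. Li, K. Liu and Y. Shen: Compact Lie group actions on Calabi--Yau and canonically polarized manifolds, arXiv:2612.03214 (2026).

\bibitem[HY]{HY} A. Hattori and T. Yoshida: Lifting compact group actions in fiber bundles, {\em Japan. J. Math.} {\bf 2} (1976), 13--25.

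\bibitem[L1]{L1} N. Lindsay: Hamiltonian $S^1$-actions on complete intersections, arXiv:2008.00839 (2020).

\bibitem[L2]{L2} N. Lindsay: Cohomological localization for Hamiltonian $S^1$-actions and symmetries of complete intersections, arXiv:2405.03424 (2024).

\bibitem[Li]{Li} K. Liu: On modular invariance and rigidity theorems, {\em J. Differential Geom.} {\bf 41} (1995), 343--396.

\end{thebibliography}

\end{document}
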